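\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\h}{{\mathbf H}_a^n}
\newcommand{\p}{\partial}
\newcommand{\A}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\D}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Strongly singular integrals on the Heisenberg group]
{A short proof of the sharp $L^2$ bounds for strongly singular
integrals on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the theorem of Laghi and
Lyall on strongly singular integrals associated to the Kor\'anyi norm, in
its full range. The left-invariant gradient of the phase is shown to be
one-to-one by differentiating a function of one variable. A single kernel
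estimate then gives both the size and the almost orthogonality of the
dyadic pieces. The argument also proves, and slightly extends, their
theorem for the quasi-norm defined by the Euclidean ball.
\end{abstract}
\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

For real $a\ne0$, let $\h$ be the Heisenberg group, realized as
$\R^{2n}\times\R$ with the product
\[(x,t)(y,s)=(x+y,\,t+s-2a\,x^{\mathrm t}Jy),\qquad
J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.\]
Lebesgue measure is bi-invariant, $g^{-1}=-g$, and the dilations
$\D_r(x,t)=(rx,r^2t)$ respect the product. We write $d=2n+1$ and $Q=2n+2$.

Given a quasi-norm $\rho$, we study the operator
\[Tf(g)=f*K(g)=\int f(h)K(h^{-1}g)\,dh,\qquad
K=\rho^{-Q-\A}e^{i\rho^{-\B}}\chi(\rho),\]
where $\B>0$, $\chi\in C_0^\infty((-1,1))$ and $\chi(0)\neq0$. As usual,
the distribution $K$ is the limit of its smooth truncations away from the
origin; see Section \ref{fields}. The Euclidean theory of such operators
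goes back to Hirschman \cite{Hi}, Wainger \cite{W} and Fefferman \cite{F}.

Two quasi-norms will concern us:
\begin{itemize}
\item[(i)] the Kor\'anyi norm $\rho_1(x,t)=(|x|^4+t^2)^{1/4}$;
\item[(ii)] the quasi-norm $\rho_2$ whose unit ball is the Euclidean one,
so that $\rho_2^4=|x|^2\rho_2^2+t^2$.
\end{itemize}

For $\rho_1$, Lyall \cite{L} used the group Fourier transform and Laguerre
asymptotics to show that $\A\le n\B$ is sufficient for $L^2$ boundedness
and that $\A\le(n+\frac12)\B$ is necessary. Laghi and Lyall \cite{LL}
closed the gap with the following result, in which
\[C_\B=\frac{\B+2}{2}\Bigl(2\B+5+\sqrt{(2\B+5)^2-9}\Bigr)
=\frac{\B+2}{2}\Bigl(\sqrt{\B+1}+\sqrt{\B+4}\Bigr)^2.\]

\begin{thm}[Laghi and Lyall]\label{A}
Let $\rho(x,t)=\rho_1(bx,bt)$, where $0<a^2/b^2<C_\B$. Then $T$ is bounded
on $L^2(\h)$ if and only if $\A\le(n+\frac12)\B$.
\end{thm}

Choi \cite{C} later found the sharp exponents for $a^2/b^2\ge C_\B$. They
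are smaller, so the constant $C_\B$ cannot be increased.

Our purpose is to give a simpler proof of Theorem \ref{A}. It also yields
the next statement, whose sufficiency part is in \cite{LL} for
$a^2/b^2\le1$.

\begin{thm}\label{B}
Let $\rho(x,t)=\rho_2(bx,bt)$, where $a^2/b^2<\B+1$. Then $T$ is bounded
on $L^2(\h)$ if and only if $\A\le(n+\frac12)\B$.
\end{thm}

The proof in \cite{LL} localizes the dyadic pieces of $T$, applies a
version of H\"ormander's theorem \cite{Ho}, and expands a mixed Hessian
determinant of order $2n+1$. It relies on \cite{L} for almost
orthogonality and for necessity. Choi \cite{C} shortened the evaluation of
the determinant, still by expanding rank-one perturbations row by row.

We prove instead that the left-invariant gradient of $\rho^{-\B}$ is a
diffeomorphism onto its image. Although stronger than the non-vanishing of
the determinant, this reduces to the monotonicity of a function of one
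variable. Because it is global, no localization is needed, and one
estimate covers all pairs of dyadic scales. No result from the papers
above is used in the proof. The ideas that we borrow are identified where
they occur.

\section{Necessity and the dyadic reduction}

The map $(x,t)\mapsto(bx,bt)$ is an isomorphism from $\h$ to
$\mathbf H^n_{a/b}$, so we take $b=1$. We also assume $\A\ge0$, since
otherwise $K$ is integrable. Put
\[\Phi=\rho^{-\B},\qquad A=\{\tfrac12\le\rho\le2\}.\]
We use $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator
norm on $L^2$. If $g=(x,t)$ and $h=(y,s)$, then
$hg-g=(y,s-2a\,y^{\mathrm t}Jx)$. Hence
\begin{equation}\label{move}
c|h|\le|hg-g|\le C|h|\qquad(g\in A,\ h\in\h).
\end{equation}
Conjugating by a dilation preserves operator norms and replaces $K$ by
$2^{-kQ}K\circ\D_{2^{-k}}$. Away from the origin this kernel equals
$2^{k\A}\kappa$, where
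\begin{equation}\label{scale}
\kappa=\rho^{-Q-\A}\chi(2^{-k}\rho)\,e^{i\lm\Phi},\qquad \lm=2^{k\B}.
\end{equation}

\subsection{Necessity}
We test on a bump function, in the standard way. For large $k$ we have
$|\kappa|\ge c$ on $A$, while the first derivatives of $\kappa$ are
$O(\lm)$ on a fixed neighborhood of $A$. Take a smooth $f$ with
$0\le f\le1$, equal to $1$ for $|h|\le\ep/\lm$ and to $0$ for
$|h|\ge2\ep/\lm$. If $\ep$ is a small constant, then \eqref{move} gives
$|\kappa(h^{-1}g)-\kappa(g)|\le c/2$ for $g\in A$ and
$h\in\operatorname{supp}f$. Thus $|f*\kappa|\ge\frac c2\|f\|_1$ on $A$.
Since $\|f\|_2^2\le\|f\|_1$,
\[\|T\|\ge c'\,2^{k\A}\|f\|_1^{1/2}\ge c''\,2^{k(\A-d\B/2)}.\]
Letting $k\to\infty$, we see that boundedness forces
$\A\le d\B/2=(n+\frac12)\B$.

\subsection{Sufficiency}
Following \cite{L,LL}, fix a smooth $\vartheta$ supported in $[\frac12,2]$
with $\sum_{j\ge0}\vartheta(2^jr)=1$ for $0<r\le1$, and set
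\[K_j=\vartheta(2^j\rho)K,\qquad T_jf=f*K_j.\]

\begin{thm}\label{Tj}
If $\rho$ is as in Theorem \ref{A} or Theorem \ref{B}, then
\[\|T_k\|\le C2^{k(\A-d\B/2)}\qquad\text{and}\qquad
\|T_k^*T_j\|\le C2^{-k}\quad(j\le k-3).\]
\end{thm}

Grant this, and let $\A\le d\B/2$. Summing the $T_j$ is then an easy case
of the Cotlar--Stein lemma \cite[Chapter VII]{S}, which can be checked
directly. The numbers
\[M=\sup_j\|T_j\|^2,\qquad E=\sum_{|j-k|\ge3}\|T_k^*T_j\|\]
are finite. As $K_j$ is even, $T_j^*f=f*\overline{K_j}$, and complex
conjugation shows that $\|T_kT_j^*\|=\|T_k^*T_j\|$. Let $S=\sum T_j$ and
$P=\sum T_j^*T_j$, where $j$ runs over a finite subset of one residue
class modulo $3$. Expanding $S^*S$ and $P^2$, and using
$0\le\sum(T_j^*T_j)^2\le MP$, we get
\[\|S\|^2\le\|P\|+E,\qquad \|P\|^2\le M\|P\|+ME.\]
Hence $\|P\|\le M+E$ and $\|S\|^2\le M+2E$. The partial sums of $\sum T_j$
are therefore uniformly bounded. For a test function $f$, the series
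$\sum T_jf$ converges pointwise to $Tf$ by \eqref{dist} below, so $T$ is
bounded by Fatou's lemma.

It remains to prove Theorem \ref{Tj}.

\section{Left-invariant vector fields and non-stationary phase}
\label{fields}

We work with the left-invariant frame
\[X_\ell=\p_{x_\ell}+2ax_{\ell+n}\p_t,\quad
X_{\ell+n}=\p_{x_{\ell+n}}-2ax_\ell\p_t\quad(1\le\ell\le n),
\qquad X_d=\p_t.\]
Write $\nabla=(X_1,\dots,X_d)$, and let $X^\gamma$ denote any product of
$|\gamma|\ge0$ of these fields. In this frame the principle of
non-stationary phase \cite[Chapter VIII]{S} reads as follows.

\begin{lem}\label{ibp}
Let $\psi$ be smooth and supported in $A$. Let $\phi$ be real and smooth
near $\operatorname{supp}\psi$, with $|\nabla\phi|\ge c>0$ on
$\operatorname{supp}\psi$. Then for $\mu>0$ and every integer $N\geq0$,
\[\Bigl|\int e^{i\mu\phi}\psi\Bigr|\le C_N(1+\mu)^{-N}.\]
The constant depends on $\phi$ and $\psi$ only through $c$ and upper bounds
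on $\operatorname{supp}\psi$ for $|X^\gamma\phi|$ and $|X^\gamma\psi|$,
$|\gamma|\le N+1$.
\end{lem}

\begin{proof}
For $\mu\le1$ this is trivial. The $X_\ell$ are divergence free, so
\[\int e^{i\mu\phi}\psi=\frac i\mu\int e^{i\mu\phi}
\sum_{\ell=1}^dX_\ell\Bigl(\frac{\psi\,X_\ell\phi}{|\nabla\phi|^2}\Bigr).\]
For $\mu\geq1$, apply this identity $N$ times.
\end{proof}

The gradient $\nabla\Phi$ never vanishes, because
$\Phi(\D_rg)=r^{-\B}\Phi(g)$ has non-zero derivative in $r$. So for a test
function $\varphi$, the lemma and \eqref{scale} give
\begin{equation}\label{dist}
\int K_k\varphi=2^{k\A}\int\vartheta(\rho)\,\kappa\,
(\varphi\circ\D_{2^{-k}})=O(2^{k(\A-N\B)}).
\end{equation}
Thus $\sum K_k$ converges as a distribution. The bound holds uniformly in
$\ep$ if we insert a smooth truncation $\eta(\rho/\ep)$, with $\eta=0$
near $0$ and $\eta=1$ near $\infty$, or the factor $e^{-\ep\Phi}$. Both
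regularizations therefore converge to $K=\sum K_k$ as $\ep\to0$.

\section{Proof of Theorem \ref{Tj}}

The restrictions on $a$ enter only through the next proposition, which is
proved in Section \ref{gradient}.

\begin{propn}\label{inj}
Suppose that
\[\text{\textup{(i)} }\rho=\rho_1\text{ and }0<a^2<C_\B,\qquad\text{or}
\qquad\text{\textup{(ii)} }\rho=\rho_2\text{ and }a^2<\B+1.\]
Then $\nabla\Phi:\h\setminus\{0\}\to\R^d$ is one-to-one, and its
differential is everywhere invertible.
\end{propn}

We run H\"ormander's $T^*T$ argument \cite{Ho}, allowing the two factors
to have different scales. Fix $j\le k$, let $\lm=2^{k\B}$, and put
\[\psi_j=\vartheta(2^{j-k}\rho)\,\rho^{-Q-\A}\chi(2^{-k}\rho).\]
After the rescaling \eqref{scale}, $T_k^*T_j$ is convolution with
$2^{2k\A}I$, where
\[I(h)=\int e^{i\lm[\Phi(hg)-\Phi(g)]}\,\psi_j(hg)\,
\overline{\psi_k(g)}\,dg.\]
Hence $\|T_k^*T_j\|\le2^{2k\A}\|I\|_1$. We claim that, uniformly in $j$
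and $k$,
\begin{equation}\label{kernel}
|I(h)|\le C_N\bigl(1+\lm\,m(h)\bigr)^{-N},\qquad m(h)=\min(1,|h|).
\end{equation}

On the support of the integrand, $g\in A$ and
$hg\in\Omega=\{\rho\ge\frac12\}$. For $|\gamma|\ge1$ the function
$X^\gamma\rho$ is homogeneous of degree at most $0$, and so is bounded on
$\Omega$. By the chain rule, each $X^\gamma\Phi$ and $X^\gamma\psi_j$ is
bounded on $\Omega$, uniformly in $j$ and $k$. By left invariance, the
derivatives $X^\gamma$ of the amplitude of $I(h)$ are then uniformly
bounded. For $h\ne0$ put $\phi(g)=[\Phi(hg)-\Phi(g)]/m(h)$, so that
\[X^\gamma\phi(g)=\frac{(X^\gamma\Phi)(hg)-(X^\gamma\Phi)(g)}{m(h)}.\]
Lemma \ref{ibp} with $\mu=\lm\,m(h)$ will give \eqref{kernel} once we know
that $|X^\gamma\phi|\le C_\gamma$ and $|\nabla\phi|\ge c$ whenever
$g\in A$ and $hg\in\Omega$.

First let $|h|\le\ep$, where $\ep$ is a small constant. The upper bounds
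follow from \eqref{move} and the mean value theorem. The differential of
$\nabla\Phi$ is invertible on the compact set $A$, so \eqref{move} and
Taylor's formula give
\[|(\nabla\Phi)(hg)-(\nabla\Phi)(g)|\ge c|h|-C|h|^2\ge\tfrac c2|h|.\]

Now let $|h|\ge\ep$. The upper bounds hold because $X^\gamma\Phi$ is
bounded on $\Omega$. The continuous function
$|(\nabla\Phi)(hg)-(\nabla\Phi)(g)|$ of $(g,h)$ has no zeros, as
$\nabla\Phi$ is one-to-one. For large $|h|$ it exceeds
$\frac12\min_A|\nabla\Phi|>0$, as $\nabla\Phi\to0$ at infinity. By
compactness it has a positive lower bound. This proves \eqref{kernel}.

If $j=k$, then $I$ is supported in the fixed compact set $AA^{-1}$, on
which $m(h)\ge c|h|$. Therefore
\[\|T_k\|^2\le C2^{2k\A}\int(1+\lm|h|)^{-d-1}\,dh=C'2^{k(2\A-d\B)}.\]
If $j\le k-3$, then $\rho(g)\le2$ and $4\le\rho(hg)\le2^{k+1}$ on the
support of the integrand. So $I$ is supported where $|h|\ge c$ and
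$\rho(h)\le C2^k$, a set of measure $O(2^{kQ})$. For large $N$ we obtain
\[\|T_k^*T_j\|\le C_N2^{k(2\A+Q-N\B)}\le C2^{-k}.\]
This proves Theorem \ref{Tj}.\qed

\section{The gradient calculations}\label{gradient}

Identify $\R^{2n}$ with $\mathbf C^n$ by $z_\ell=x_\ell+ix_{\ell+n}$, in
both the domain and the target of $\nabla\Phi$, and let $u=|z|^2$. Since
$\rho_1^4=u^2+t^2$ and $2\rho_2^2=u+\sqrt{u^2+4t^2}$, each quasi-norm is a
smooth function of $(u,t)$ on a neighborhood of
$\Pi=\{u\ge0\}\setminus\{(0,0)\}$. We have
$(X_\ell+iX_{\ell+n})\rho=2(\p_u\rho-ia\,\p_t\rho)z_\ell$, and so
\begin{equation}\label{grad}
\nabla\Phi=-\B\,(wz,\tau),\qquad
w=2\rho^{-\B-1}(\p_u\rho-ia\,\p_t\rho),\quad \tau=\rho^{-\B-1}\p_t\rho.
\end{equation}
The scalars $w$, $\tau$ and $p=|wz|^2=u|w|^2$ depend only on $(u,t)$.
Parametrize the closed arc $\Gamma=\Pi\cap\{\rho=1\}$ smoothly by a
variable $\theta$, and let a prime denote $d/d\theta$.

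\begin{lem}\label{arc}
The conclusion of Proposition \ref{inj} holds if, everywhere on $\Gamma$,
\[w\ne0\qquad\text{and}\qquad D:=(2\B+2)\,p\,\tau'-(\B+2)\,p'\tau>0.\]
\end{lem}

\begin{proof}
Consider the planar map $F(u,t)=(p,\tau)$. Each point of $\Pi$ can be
written uniquely as $r^2(u(\theta),t(\theta))$ with $r>0$, and by
homogeneity $F$ sends it to
\[\bigl(r^{-2\B-2}p(\theta),\ r^{-\B-2}\tau(\theta)\bigr).\]
The Jacobian with respect to $(r,\theta)$ is $-r^{-3\B-5}D\neq0$, so $F$
has a smooth local inverse at each point of $\Pi$.

Let $\nu=(\B+2)/(2\B+2)$. The ratio $\tau/p^\nu$ does not depend on $r$,
and in the interior of $\Gamma$
\[\Bigl(\frac{\tau}{p^\nu}\Bigr)'=\frac{D}{(2\B+2)\,p^{\nu+1}}>0.\]
At the two endpoints $p=0$, and $\tau\ne0$ because $D>0$. The ratio
therefore increases strictly from $-\infty$ to $+\infty$ along $\Gamma$.
So the value of $F$ determines $\theta$, and then $r$. That is, $F$ is
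one-to-one on $\Pi$.

By homogeneity $w\neq0$ on $\Pi$. We can now recover $(z,t)$ from
$(\zeta,\tau)=(wz,\tau)$ by
\[(u,t)=F^{-1}(|\zeta|^2,\tau),\qquad z=\zeta/w(u,t).\]
Hence $\nabla\Phi$ is one-to-one. With the local inverses of $F$, the same
formulas give a smooth left inverse near each point, including those with
$z=0$. So the differential of $\nabla\Phi$ is invertible.
\end{proof}

\subsection{Proof of Proposition \ref{inj}, part (i)}
On $\Gamma$ take $u=\cos\theta$ and $t=\sin\theta$ with
$|\theta|\le\pi/2$. Then \eqref{grad} gives
\[w=u-iat\ne0,\qquad \tau=t/2,\qquad p=u^3+a^2ut^2.\]
Since $u'=-t$ and $t'=u$,
\begin{align*}
2D&=(2\B+2)(u^4+a^2u^2t^2)+(\B+2)(3u^2t^2+a^2t^4-2a^2u^2t^2)\\
&=2(\B+1)u^4+\bigl(3(\B+2)-2a^2\bigr)u^2t^2+(\B+2)a^2t^4.
\end{align*}
The outer coefficients are positive. By the inequality of arithmetic and
geometric means, $D>0$ provided that
\[2a^2-3(\B+2)<2|a|\sqrt{2(\B+1)(\B+2)}.\]
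This quadratic inequality in $|a|$ holds exactly when
\[|a|<\sqrt{\tfrac{\B+2}{2}}\,\bigl(\sqrt{\B+1}+\sqrt{\B+4}\bigr),\]
that is, when $a^2<C_\B$. This completes the proof of Theorem \ref{A}.\qed

\subsection{Proof of Proposition \ref{inj}, part (ii)}
On $\Gamma$ take $\theta=t\in[-1,1]$ and $u=1-t^2$. Differentiating
$\rho^4=u\rho^2+t^2$ gives $2(1+t^2)\,d\rho=du+2t\,dt$ at the points of
$\Gamma$. Thus
\[w=\frac{1-2iat}{1+t^2}\ne0,\qquad \tau=\frac{t}{1+t^2},\qquad
p=\frac{q}{(1+t^2)^2},\]
where $q=(1-t^2)(1+4a^2t^2)$. Now $2q-tq'=2+8a^2t^4$ and
$0\le q\le1+4a^2t^2(1-t^2)\le1+a^2$, so
\[(1+t^2)^3D=(\B+2)(2q-tq')-2q\,\frac{1-t^2}{1+t^2}\ge2(\B+1-a^2)>0.\]
This completes the proof of Theorem \ref{B}.\qed

\section{Further remarks}

\subsection{The mixed Hessian}
Written in a right-invariant frame, the differential of $\nabla\Phi$ is
the mixed Hessian of \cite{LL}. This explains why the quartic $2D$ in part
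(i) is the polynomial found in \cite{LL} and \cite{C}. The dimension $n$
plays no part in our calculation because, by \eqref{grad}, the horizontal
gradient is a complex multiple of $z$.

\subsection{The abelian case}
The assumption $a\ne0$ was used only in part (i) of Proposition \ref{inj}.
Theorem \ref{B} therefore also holds on $\R^{2n+1}$ with the dilations
$\D_r$. For $\rho_1$ and $a=0$ the factor $w$ vanishes on the $t$-axis,
which accounts for the degeneracy observed there in \cite{LL}.

\end{document}
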